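\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}_{\lambda,\mu}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\im}{Im}

\title{Short proofs of uniqueness and stability for a time-dependent elastic source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Hu and Kian on inverse source problems for the dynamical Lam\'e system. For a source $g(x_3)f(x_1,x_2,t)$ in $\R^3$, we test the Laplace transform of the equation against one family of shear waves. The resulting inequality gives uniqueness from partial boundary data and, with the three-lines theorem, logarithmic stability. The assumptions are weaker than the original ones, and the rate improves from $|\ln\delta|^{-1}$ to $|\ln\delta|^{-3}$. For a source $f(t)h(x)$ outside a cavity, one argument covers both original uniqueness theorems and halves the observation time in the first.

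\vspace{.2in}
\noindent{\bf Keywords:} Lam\'e system, inverse source problem, Laplace transform, uniqueness, logarithmic stability.
\end{abstract}

\section{Introduction}

\subsection{Statement of the problem}
Let $D\subset\R^3$ be either empty or a bounded $\mathcal C^3$ domain with connected exterior, and put $\cO:=\R^3\setminus\overline D$. A force $F$ produces a displacement $U$ governed by
\begin{equation}\label{lame}
\left\{\begin{array}{ll}
\rho\,\partial_t^2U-\cL U=F&\mbox{in }\cO\times(0,+\infty),\\
U(\cdot,0)=\partial_tU(\cdot,0)=0&\mbox{in }\cO,\\
\sigma(U)\nu=0&\mbox{on }\partial D\times(0,+\infty).
\end{array}\right.
\end{equation}
Here $\nu$ is the unit normal to $\partial D$ and
$$\cL U:=\Div\sigma(U),\qquad \sigma(U):=\lambda(\Div U)I+\mu\,(\nabla U+\nabla U^\top).$$
The density $\rho>0$ is constant. The coefficients $\mu>0$ and $\lambda\geq0$ belong to $\mathcal C^3(\R^3)$ and are constant outside a ball $B_R:=\{|x|<R\}$ containing $\overline D$. We write $c_1:=\sqrt{\mu/\rho}$ for the speed of shear waves.

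For $F\in L^2(\cO\times\R^+)^3$, problem \eqref{lame} has a unique solution in $\mathcal C([0,+\infty);H^1(\cO))^3\cap\mathcal C^1([0,+\infty);L^2(\cO))^3$; see \cite[Chapter 3, Section 8]{LM}. We want to recover $F$ from the values of $U$ on a sphere surrounding its support. A compactly supported $U$ produces no data, so some structure must be imposed on $F$.

\subsection{Motivations}
Products of a pulse and a spatial profile are standard models of seismic forces \cite{AR}, while $g(x_3)f(x_1,x_2,t)$ models a source that evolves inside a layer. Hu and Kian \cite{HK} showed that both kinds can be identified. Their stability proof for the second kind passes through several auxiliary results, and our main purpose is to show that the problem can be solved without them.

\subsection{Known results}
Spatial source terms in the Lam\'e system were determined by Carleman estimates in \cite{INY}, and by Huygens' principle and the Fourier transform in \cite{BHKY}. The paper \cite{HK} contains four theorems. The first two concern $f(t)h(x)$ outside a cavity and rest on the unique continuation results of \cite{EINT,ET}. The last two, which give that paper its title, establish uniqueness and logarithmic stability for $g(x_3)f(x_1,x_2,t)$.

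For the scalar wave equation, Hu, Kian and Zhao \cite{HKZ} later obtained simpler uniqueness proofs by a Fourier--Laplace method; they do not treat stability. A uniqueness result for the Maxwell system is in \cite{HKLZ}. Logarithmic estimates for $g(x_3)f(x_1,x_2,t)$ were proved by Liu, Si, Hu and Zhang \cite{LSHZ} in acoustics and by Si \cite{Si} in electrodynamics. These two works assume a lower bound for the Fourier transform of $g$ on an interval. They also need Neumann data, which are either measured or estimated from the Dirichlet data in stronger norms.

\subsection{Main results}
We begin with sources
\begin{equation}\label{source1}
F(x,t)=f(t)h(x),\qquad f\in L^2(0,+\infty),\quad h\in L^2(\cO)^3,\quad \supp h\subset B_R.
\end{equation}

\noindent\textbf{Inverse Problem 1} (IP1): Given $f$ and $D$, find $h$ from $U$ on $\partial B_R\times(0,T_1)$.

\medskip
Let $\Omega:=B_R\setminus\overline D$, and let $d$ be the distance within $\overline\Omega$ for the metric $c_1^{-2}dx^2$.

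\begin{thm}\label{T1}
Let $F$ be given by \eqref{source1} with $f\not\equiv0$, and let $t_0:=\min\supp f$. If
$$t_0+\sup_{x\in\overline\Omega}d(x,\partial B_R)<T_1\leq+\infty,$$
then the restriction of $U$ to $\partial B_R\times(0,T_1)$ determines $h$.
\end{thm}

For the second problem, $D=\emptyset$ and $\lambda,\mu$ are constant. We write $x=(\tilde x,x_3)$ with $\tilde x\in\R^2$, and assume
\begin{equation}\label{source2}
\begin{array}{c}
F(x,t)=g(x_3)f(\tilde x,t),\qquad 0\not\equiv g\in L^2(\R),\qquad \supp g\subset[-R,R],\\[1mm]
f=(f_1,f_2,0)^\top\in L^2(\R^2\times\R)^3,\qquad \supp f\subset\{|\tilde x|\leq R\}\times[0,T].
\end{array}
\end{equation}
We fix $R_1>\sqrt2R$ and $T_1>T+2R_1/c_1$.

\medskip
\noindent\textbf{Inverse Problem 2} (IP2): Given $g$, find $f$ from $U$ on $\Gamma\times(0,T_1)$, where $\Gamma\subset\partial B_{R_1}$.

\begin{thm}\label{T2}
Assume \eqref{source2}, and let $\Gamma$ be any nonempty open subset of $\partial B_{R_1}$. Then the restriction of $U$ to $\Gamma\times(0,T_1)$ determines $f$.
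\end{thm}

\begin{thm}\label{T3}
Assume \eqref{source2} with $g\geq0$ or $g\leq0$. Let $m,M,\delta>0$ satisfy
$$\norm{f}_{H^m(\R^2\times\R)^3}\leq M,\qquad \norm{U}_{L^2(0,T_1;H^{1/2}(\partial B_{R_1}))^3}\leq\delta.$$
Then
\begin{equation}\label{stab}
\norm{f}_{L^2(\R^2\times\R)^3}\leq CM\left[\ln\left(2+\frac{M\norm{g}_{L^1(\R)}}{\delta}\right)\right]^{-m},
\end{equation}
where $C$ depends only on $m,R_1,T_1,\rho,\lambda,\mu$. In particular, if $m\geq1$, then
\begin{equation}\label{stab2}
\norm{f}_{L^2(\R^2\times\R)^3}\leq C'\left(\delta+|\ln\delta|^{-1}\right),
\end{equation}
where $C'$ depends in addition on $M$ and $\norm{g}_{L^1(\R)}$.
\end{thm}

\subsection{Comments about our results}
These statements contain the four theorems of \cite{HK}. Theorem 1 there is the case $t_0=0$ of Theorem \ref{T1}, with twice the observation time, and Theorem 2 there is the case $T_1=+\infty$. Theorem 3 there is Theorem \ref{T2} with extra conditions on $f$. Theorem 4 there is \eqref{stab2} with $m=3$ and $\delta$ equal to the norm of $U$ in $H^3(0,T_1;H^{3/2}(\partial B_{R_1}))^3$, under a further $H^4$ bound in time.

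The main simplification concerns (IP2), and has three parts.
\begin{itemize}
\item Shear waves alone detect $f_1$ and $f_2$ directly. We need no pressure waves, no Hodge decomposition, and no interpolation to return from the potentials to $f$. This also avoids a difficulty in \cite{HK}: the potentials are taken there with compact support, which is possible only if $\int f(\tilde x,t)\,d\tilde x=0$.
\item At real Laplace frequencies the exterior problem is coercive. Dirichlet's principle then replaces the radiation condition, the higher regularity theory and the estimate of the surface traction.
\item Our bound holds for every spatial frequency, so only the time frequency has to be continued. The three-lines theorem replaces propagation of smallness from measurable sets in three variables \cite{AEWZ}.
\end{itemize}
Only textbook facts are quoted in the proofs of Theorems \ref{T2} and \ref{T3}. From \cite{HK} we keep the use of Huygens' principle, of analyticity on the sphere, of test functions exponential in $x_3$ together with the sign of $g$, and of a splitting into low and high frequencies. Real Laplace frequencies with exponential test functions appear in \cite{HKZ}, and divergence-free test functions in \cite{HKLZ}. The cosine substitution in Section 3.2 is the classical parametrization of Bernstein's ellipses.

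For (IP1) the gain is more modest, since we still rely, as \cite{HK} does, on the local unique continuation theorem of \cite{EINT}. Reflection in time removes the backward uniqueness step, and Titchmarsh's theorem replaces separate Gronwall and Laplace arguments along with a long-time energy bound. Both devices are familiar in related problems; see \cite{KN} and \cite{CLY} respectively. Lemma \ref{L1} is a case of the known global Holmgren theorem \cite{ET}. We prove it directly, by a penalization of the kind used for viscosity solutions.

\subsection{Outline}
Section 2 treats (IP1). Section 3, which is independent of it, treats (IP2). The appendix recalls the proof of Huygens' principle.

\section{Inverse source problem outside a traction-free cavity}

We quote two results. The first is Titchmarsh's theorem \cite[Theorem VII]{Ti}: if $f,\phi\in L^1(0,T_1)$ and $\int_0^tf(t-s)\phi(s)\,ds=0$ for a.e.\ $t\in(0,T_1)$, then $f=0$ a.e.\ on $(0,a)$ and $\phi=0$ a.e.\ on $(0,b)$ for some $a,b\geq0$ with $a+b\geq T_1$. The second is unique continuation across surfaces that are noncharacteristic for both wave speeds, in the following special case.

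\begin{prop}[{\cite[Theorem 5.5]{EINT}; see also \cite[Section 3]{Tit}}]\label{P1}
Let $V\in H^1_{loc}$ solve $\rho\partial_t^2V=\cL V$ near a point $(x_*,t_*)$, and let $\psi$ be a smooth real function with $|\partial_t\psi|<c_1|\nabla_x\psi|$ at that point. If $V=0$ on $\{\psi<\psi(x_*,t_*)\}$, then $V=0$ near $(x_*,t_*)$.
\end{prop}

\begin{lem}\label{L1}
Let $V\in H^1_{loc}(\cO\times\R)^3$ solve $\rho\partial_t^2V=\cL V$, and let $\gamma:[0,\ell]\to\cO$ be a $\mathcal C^1$ curve with $|\gamma'|<c_1(\gamma)$. If $V=0$ on $\mathcal N\times(-\tau,\tau)$, where $\mathcal N$ is an open neighborhood of $\gamma(0)$ and $\tau>\ell$, then $V=0$ near $(\gamma(\ell),0)$.
\end{lem}

\begin{proof}
Suppose that $(\gamma(\ell),0)\in\supp V$. Fix $0<\ve<\tau-\ell$ and set
$$\Psi(x,t,\theta):=\theta+K|x-\gamma(\theta)|^2+\sqrt{t^2+\ve^2},\qquad \theta\in[0,\ell].$$
On the set $\{\Psi\leq\tau\}$ we have $|t|<\tau$ and $|x-\gamma(\theta)|^2\leq\tau/K$. Hence, for large $K$, this set is a compact subset of $\cO\times\R\times[0,\ell]$ on which $|\gamma'(\theta)|<c_1(x)$, and on which $\theta=0$ implies $x\in\mathcal N$.

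Since $\Psi(\gamma(\ell),0,\ell)<\tau$, the minimum of $\Psi$ over $\supp V\times[0,\ell]$ is attained at a point $(x_*,t_*,\theta_*)$ of this set, and $\theta_*>0$. At that point $0\geq\partial_\theta\Psi=1-\nabla_x\Psi\cdot\gamma'(\theta_*)$, so
$$|\partial_t\Psi|<1\leq c_1(x_*)|\nabla_x\Psi|.$$
Proposition \ref{P1} with $\psi=\Psi(\cdot,\cdot,\theta_*)$ gives $(x_*,t_*)\notin\supp V$, a contradiction.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}.}
By linearity we may assume that $U=0$ on $\partial B_R\times(0,T_1)$, and we may take $T_1$ finite. In $|x|>R$, $U$ is a finite-energy solution with zero source, initial data and Dirichlet data. It therefore vanishes there for $0<t<T_1$.

Let $A\geq0$ be the self-adjoint realization of $-\rho^{-1}\cL$ in $L^2(\cO)^3$ with the traction-free condition. By Korn's inequality its form domain is $H^1(\cO)^3$. The function
$$V(t):=A^{-1/2}\sin(tA^{1/2})h\in\mathcal C(\R;H^1(\cO))^3\cap\mathcal C^1(\R;L^2(\cO))^3$$
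is odd in $t$, solves $\rho\partial_t^2V=\cL V$, and satisfies $\partial_tV(0)=h$. Duhamel's formula reads
$$\rho\,U(t)=\int_0^tf(t-s)V(s)\,ds.$$
Pair this identity with test functions supported in $|x|>R$. Titchmarsh's theorem shows that $V=0$ for $|x|>R$ and $0<t<\tau:=T_1-t_0$. Since $V$ is odd, the same holds for $|t|<\tau$.

Let $x_0\in\Omega$. There is a path in $\overline\Omega$ from $\partial B_R$ to $x_0$ of length less than $\tau$ for the metric $c_1^{-2}dx^2$. Prolong it slightly into $|x|>R$, push it off $\partial D$, smooth it and reparametrize it. This gives a curve as in Lemma \ref{L1} with $\gamma(\ell)=x_0$. Thus $V=0$ near $(x_0,0)$, and $h=\partial_tV(0)=0$ near $x_0$. \qed

\section{Determination of $f$ in the source $g(x_3)f(\tilde x,t)$}

In this section $\cL=\mu\Delta+(\lambda+\mu)\nabla\Div$ and $B:=B_{R_1}$. The letter $C$ denotes constants depending only on $R_1,T_1,\rho,\lambda,\mu$ and, in Section 3.2, on $m$. For $\xi\in\R^2$, $z\in\C$ and $j=1,2$, put
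$$\Phi_j(\xi,z):=\int_0^T\!\!\int_{\R^2}f_j(\tilde x,t)\,e^{-i\xi\cdot\tilde x-zt}\,d\tilde x\,dt,\qquad
G(z):=\int_{-R}^Rg(x_3)\,e^{zx_3}\,dx_3.$$
Both functions are entire in $z$, and $\Phi_j(\xi,i\omega)$ is the Fourier transform of $f_j$ at $(\xi,\omega)$.

By Lemma \ref{L3} in the appendix, $U$ grows at most linearly in time and vanishes near $\overline B$ for $t\geq T_1$. So for $s\geq1$ the Laplace transform $u_s:=\int_0^\infty e^{-st}U(\cdot,t)\,dt$ belongs to $H^1(\R^3)^3$ and satisfies
\begin{align}
(\rho s^2-\cL)u_s&=F_s:=g(x_3)\int_0^Te^{-st}f(\tilde x,t)\,dt\quad\mbox{in }\R^3,\label{ell}\\
u_s|_{\partial B}&=\int_0^{T_1}e^{-st}U(\cdot,t)|_{\partial B}\,dt.\label{trace}
\end{align}
Note that $\supp F_s\subset\overline{B_{\sqrt2R}}\subset B$. Both theorems follow from one inequality.

\begin{lem}\label{L2}
Let $s\geq1$, $\xi\in\R^2$ and $\eta:=\sqrt{|\xi|^2+s^2/c_1^2}$. Then
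\begin{equation}\label{key}
|G(\eta)\,\Phi_j(\xi,s)|\leq Ce^{C\eta}\norm{u_s}_{H^{1/2}(\partial B)^3},\qquad j=1,2.
\end{equation}
\end{lem}

\begin{proof}
In $E:=\R^3\setminus\overline B$ the right side of \eqref{ell} vanishes. Hence $u_s$ minimizes the positive quadratic form
$$Q(w):=\int_E\left(\rho s^2|w|^2+\mu|\nabla w|^2+(\lambda+\mu)|\Div w|^2\right)dx$$
among the fields $w\in H^1(E)^3$ with the same trace on $\partial B$. Choose such a $w$ with $\norm{w}_{H^1(E)^3}\leq C\norm{u_s}_{H^{1/2}(\partial B)^3}$. As $s\geq1$,
\begin{equation}\label{ext}
\norm{u_s}^2_{L^2(E)^3}\leq\frac{Q(u_s)}{\rho s^2}\leq\frac{Q(w)}{\rho s^2}\leq C\norm{u_s}^2_{H^{1/2}(\partial B)^3}.
\end{equation}

With $e_1,e_2,e_3$ the standard basis, consider the shear wave
$$v(x):=\Big(e_j+\frac{i\xi_j}{\eta}\,e_3\Big)e^{-i\xi\cdot\tilde x+\eta x_3}.$$
It satisfies $\Div v=0$ and $\mu\Delta v=\rho s^2v$, so $(\rho s^2-\cL)v=0$. Fix $\chi\in\mathcal C_0^\infty(B_{2R_1})$ with $\chi=1$ on $B$, and test \eqref{ell} against $\chi v$. Since $F_s$ has no third component, we get
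$$G(\eta)\,\Phi_j(\xi,s)=\int_{\R^3}F_s\cdot\chi v\,dx=-\int_Eu_s\cdot[\cL,\chi]v\,dx.$$
The commutator is a first order operator with coefficients supported in $B_{2R_1}\setminus B$. Since $|\xi|\leq\eta$, we have $|[\cL,\chi]v|\leq C(1+\eta)e^{2R_1\eta}$. The Cauchy--Schwarz inequality and \eqref{ext} now give \eqref{key}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Suppose that $U=0$ on $\Gamma\times(0,T_1)$, and let $s\geq1$. By \eqref{trace}, $u_s=0$ on $\Gamma$. Near $\partial B$, $u_s$ solves a homogeneous elliptic system with constant coefficients, so it is real analytic. Hence $u_s=0$ on the whole sphere, and \eqref{key} gives
$$G\Big(\sqrt{|\xi|^2+s^2/c_1^2}\Big)\,\Phi_j(\xi,s)=0,\qquad \xi\in\R^2,\ s\geq1.$$
As $g\not\equiv0$, the zeros of $G$ are isolated. For each $\xi$, the entire function $\Phi_j(\xi,\cdot)$ therefore vanishes on an interval, and hence identically. Thus the Fourier transform of $f$ is zero. \qed

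\subsection{Proof of Theorem \ref{T3}}
Put $\ve:=\delta/\norm{g}_{L^1(\R)}$. Since $\norm{f}_{L^2}\leq M$, estimate \eqref{stab} is trivial when $M/\ve$ is bounded by a constant. So assume $\ve\leq M$, and fix $r\geq1$ and $|\xi|\leq r$.

Because $g$ has constant sign, $|G(\eta)|\geq e^{-R_1\eta}\norm{g}_{L^1(\R)}$ for $\eta>0$. Together with \eqref{key} and \eqref{trace}, this gives the first of the bounds
\begin{equation}\label{two}
|\Phi_j(\xi,s)|\leq e^{Cr}\ve\quad(r\leq s\leq3r),\qquad\quad |\Phi_j(\xi,z)|\leq CMe^{T_1|z|}\quad(z\in\C).
\end{equation}
The second follows from the definition of $\Phi_j$.

Consider the entire function $H(z):=\Phi_j\big(\xi,r(2+\cos z)\big)$. By \eqref{two}, $|H|\leq e^{Cr}\ve$ on the real axis and $|H|\leq e^{Cr}M$ on the strip $0\leq\im z\leq4$. Hadamard's three-lines theorem yields
$$|H(z)|\leq e^{Cr}M\,(\ve/M)^{1-\im z/4}\leq e^{Cr}\sqrt{\ve M},\qquad 0\leq\im z\leq2.$$
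For $\omega\in[-r,r]$, choose $z$ with $\cos z=-2+i\omega/r$ and $\im z\geq0$. Then $\sinh(\im z)\leq|\cos z|\leq\sqrt5<\sinh2$, so $\im z<2$. We conclude that
$$|\Phi_j(\xi,i\omega)|\leq e^{Cr}\sqrt{\ve M},\qquad |\xi|\leq r,\quad|\omega|\leq r.$$

Now apply Plancherel's formula, using this bound where $|(\xi,\omega)|\leq r$ and the $H^m$ bound elsewhere. For a constant $K\geq1$ with the same dependence as $C$,
$$\norm{f}_{L^2}\leq M\left(e^{Kr}\sqrt{\ve/M}+Cr^{-m}\right),\qquad r\geq1.$$
We may assume $M/\ve\geq e^{4K}$ and take $r=\ln(M/\ve)/(4K)$. The first term in parentheses is then $e^{-Kr}\leq Cr^{-m}$, which proves \eqref{stab}.

Finally, let $m\geq1$ and $a:=M\norm{g}_{L^1(\R)}$. If $\delta\leq\min(a^2,e^{-2})$, then $\ln(2+a/\delta)\geq\frac12|\ln\delta|\geq1$, and \eqref{stab} gives \eqref{stab2}. Otherwise $\norm{f}_{L^2}\leq M\leq C'\delta$. \qed

\section{Appendix}

The next lemma is a classical consequence of Stokes' fundamental solution \cite[Chapter 4]{AR}. We include a proof for completeness.

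\begin{lem}\label{L3}
In the setting of Section 3, $\norm{U(\cdot,t)}_{H^1(\R^3)^3}=O(1+t)$, and $U(\cdot,t)=0$ in a fixed neighborhood of $\overline{B_{R_1}}$ for all $t\geq T_1$.
\end{lem}

\begin{proof}
Let $c_2:=\sqrt{(\lambda+2\mu)/\rho}$ and $w_c(k,t):=\sin(c|k|t)/(c|k|)$. Taking the Fourier transform in $x$, we find $\rho\,U(t)=\int_0^tS(t-\tau)*F(\tau)\,d\tau$, where
$$\widehat S(k,t)=w_{c_1}I+(w_{c_2}-w_{c_1})\frac{kk^\top}{|k|^2}.$$
The bound $(1+|k|)|\widehat S(k,t)|\leq C(1+t)$ gives the first claim.

By Kirchhoff's formula, $w_{c_1}$ is the Fourier transform of a measure on the sphere $|x|=c_1t$. The indicator function $\mathbf 1_a$ of $B_a$ has Fourier transform $4\pi|k|^{-3}(\sin a|k|-a|k|\cos a|k|)$, so
$$\partial_cw_c=-\frac{|k|^2}{4\pi c^2}\,\widehat{\mathbf 1_{ct}}.$$
The second term of $\widehat S$ is therefore the Fourier transform of $\int_{c_1}^{c_2}(4\pi c^2)^{-1}\nabla\nabla^\top\mathbf 1_{ct}\,dc$, which is supported in $c_1t\leq|x|\leq c_2t$. Hence $S(t)=0$ in $|x|<c_1t$. For $t\geq T_1$ it follows that $U(\cdot,t)=0$ in $|x|<c_1(T_1-T)-\sqrt2R$, and this radius exceeds $R_1$.
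\end{proof}

\end{document}
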